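# Vortices in a disordered cylinder: Cantor bunches after depinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** The end points of $N$ impenetrable flux lines on a long hollow cylinder of circumference $l$ with random columnar defects are studied for any current that depins the lowest states. No semiclassical or weak-disorder approximation is made. The edge density is proved to be that of a logarithmic gas in a Brownian potential. The bunch of vortices has width $\sim N^2$, in place of the $\sqrt N$ of a smooth well. It spreads over the edge at $N\sim\sqrt l$ and dissolves for $N\gg\sqrt l$. Its limiting profile is not a semicircle, but a singular measure on a Cantor set of Hausdorff dimension exactly $1/2$. For a Gaussian potential with Hurst exponent $H$ the dimension is shown to be $H$.

PACS numbers: 74.60.Ge, 72.15.Rn, 05.40.+j

A current along a hollow superconducting cylinder tilts the flux lines and eventually tears them off the columnar defects. Hatano and Nelson [1] described this depinning by quantum mechanics with an imaginary vector potential. Silvestrov [2] noticed that depinned vortices still gather in bunches at the ends of the cylinder. For a slowly varying pinning potential and a strong current he derived, in the WKB approximation, that their end points are distributed like the eigenvalues of an orthogonal random matrix ensemble. A bunch is then a semicircle, or a few intervals with square-root borders which appear and merge at isolated transitions. Finitely many intervals with such borders are now known to be generic for logarithmic gases in smooth potentials [3].

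Irradiation, however, produces a potential which is not smooth. For one vortex the logarithm of the edge density then performs a random walk [4,5], as discussed again recently in Ref. [6]. Many tilted lines have been studied in the bulk as a Luttinger liquid [7], and with added point disorder by means of spiked random matrices [8]. The closest many-body result is that of Longhi [9], who found fragmented density profiles for lattice fermions with random asymmetric hopping. To my knowledge the edge density of many vortices among random pins has not been determined. The random matrix description itself needs proof here. The Slater determinant of a bunch is smaller than its individual terms by a factor exponential in $N^2$, so even small errors in the wave functions cannot simply be dropped.

In this paper we control the determinant, remove both assumptions of the WKB treatment, and find the shape of the bunch. The logarithmic gas of Ref. [2] survives. The semicircle and the square-root borders do not.

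The transfer Hamiltonian of one line at temperature $T$ is $-\frac12(T\partial_x-h)^2+V(x)$, where $x+l\equiv x$ and $h$ is proportional to the current [1,2]. With $U=2V/T^2$ and $g=h/T$, an eigenfunction of energy $-T^2z/2$ obeys
$$(\partial_x-g)^2\psi=(U+z)\psi . \tag{1}$$
We take $l$ integer and $U=U_j$ on $[j,j+1)$. The $U_j$ are independent, identically distributed, bounded and not constant. The energy is shifted so that their essential infimum is zero. Let $\gamma(z)$, $z>0$, be the Lyapunov exponent of $u''=(U+z)u$. The lowest states are depinned when $h>h_c=T\gamma(+0)$ [1], and this is our only condition on the current.

Impenetrable lines are equivalent to free fermions, periodic for odd $N$ and antiperiodic for even $N$ [10]. In an infinitely long cylinder the thermal distribution of their upper ends is [2]
$${\cal P}(x_1,\dots,x_N)\propto|\det\psi_n(x_m)| , \tag{2}$$
where $\psi_n$ are the $N$ eigenfunctions with the largest ${\rm Re}\,z$.

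For a measure $\rho\ge0$ of mass $N$ on the ring and a continuous potential $\varphi$, put
$${\cal E}_\varphi[\rho]=-\frac12\iint\ln\Big|2\sin\frac{\pi(x-x')}l\Big|\,d\rho\,d\rho+\int\varphi\,d\rho=\sum_{j\ge1}\frac{|\rho_j|^2}{2j}+\int\varphi\,d\rho , \tag{3}$$
where $\rho_j=\int e^{-2\pi ijx/l}d\rho$. The minimizer is unique [11], and we denote the minimum by $F[\varphi]$. Let $w=\min(N,\sqrt l)$. A *test function* is a real $\chi=\sum\chi_je^{2\pi ijx/l}$ with
$$|\chi|\le1,\qquad|\chi'|\le w^{-1.9},\qquad\sum_{j\ge1}j|\chi_j|^2\le1 . \tag{4}$$
The last sum is at most $\|\chi\|_2\|\chi'\|_2$. Up to a constant factor, any smooth profile stretched over a length between $w^{1.9}$ and $l$ therefore qualifies.

**Theorem 1.** *Fix $h>h_c$. There are constants $D,n_0>0$, depending only on $g$ and the law of $U_j$, with the following property. Let $\epsilon>0$ and $l^\epsilon\le N\le n_0l$. The disorder can be coupled to a standard Brownian bridge $B$ so that, outside a set of samples whose probability vanishes as $l\to\infty$, every test function satisfies*
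$${\cal P}\Big\{\Big|\sum_i\chi(x_i)-\int\chi\,d\rho\Big|>5N^{9/10}\Big\}\le2e^{-N^{9/5}} . \tag{5}$$
*Here $\rho$ minimizes ${\cal E}_b$, with $b(x)=\sqrt{Dl}\,B(x/l)$. At the lower end the same holds with $-b$.*

**Theorem 2.** *In the same range of $N$, the normalized distribution of end points has the following limits in law as $l\to\infty$.*

*(a) If $N/\sqrt l\to0$, use the variable $\xi=D(x-x_0)/N^2$, where $x_0$ is the minimum point of $b$. The limit is the probability measure $\mu_0$ on the line which minimizes*
$$-\tfrac12\iint\ln|\xi-\xi'|\,d\mu\,d\mu+\int|{\bf W}(\xi)|\,d\mu ,$$
*where ${\bf W}$ is a two-sided three-dimensional Brownian motion.*

*(b) If $N/\sqrt{Dl}\to\nu\in(0,\infty)$, use the variable $x/l$. The limit is the minimizer $\mu_\nu$ of Eq. (3), with unit mass on the unit ring, for $\varphi=B/\nu$.*

*(c) If $N/\sqrt l\to\infty$, the limit in the variable $x/l$ is uniform.*

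**Theorem 3.** *Almost surely, for all $0\le\nu<\infty$ at once, the support of $\mu_\nu$ is a Cantor set of Hausdorff dimension $1/2$, and every set of smaller dimension has measure zero. For $\nu>0$ the same holds with dimension $H$ if $B$ is a stationary Gaussian function with Fourier variances $\propto j^{-1-2H}$, $0<H<1$.*

Below, $c$ and $C$ are positive constants independent of $l$ and $N$, $l$ is large, and distances are measured along the ring.

We begin with one vortex. For ${\rm Re}\,z>0$ let $u$ be the solution of $u''=(U+z)u$ that decays at $+\infty$, and let $m=-u'/u$. Integration by parts gives
$$-u'(x)\bar u(x)=\int_x^\infty\big[|u'|^2+(U+z)|u|^2\big]dx' .$$
The real part of the integral is positive and at least $\sqrt{{\rm Re}\,z}\,|u(x)|^2$. Thus $u$ has no zeros and ${\rm Re}\,m\ge\sqrt{{\rm Re}\,z}$. It follows that $m=\int_x^\infty(U+z)u\,dx'/u(x)$ is bounded. It is also analytic in $z$. The Wronskian of the solutions for two potentials gives
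$$m-\tilde m=\int_x^\infty(U+z-\tilde U-\tilde z)\,\frac{u(x')\tilde u(x')}{u(x)\tilde u(x)}\,dx' . \tag{6}$$
Hence the influence of $U_j$ on $m(x,z)$ falls exponentially with distance. For real $z$, $m$ is nondecreasing in each $U_j$ and $c\le\partial_zm\le C$. All these bounds are uniform on compact sets of $z$.

On the infinite line $\gamma(z)$ is the average of $\int_0^1m\,dx$. It increases without bound, so for $h>h_c$ there is a unique $z_*>0$ with $\gamma(z_*)=g$. The constant in Theorem 1 is
$$D=\lim_{n\to\infty}\frac{{\rm Var}\,Y(n)}n ,\qquad Y(x)=\int_0^x[m(x',z_*)-g]\,dx' . \tag{7}$$
By Eq. (6), $\partial Y(n)/\partial U_j\ge c$ for $0\le j<n$. Therefore ${\rm Var}\,Y(n)\ge\sum_j{\rm Var}\,\mathbb E[Y(n)|U_j]\ge cn$, and $D>0$. In the lowest order in disorder Eq. (6) gives $D={\rm Var}(V)/(hT)^2$, in agreement with Refs. [2,4].

On the ring we continue $U$ periodically and define
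$$\gamma_l(z)=\frac1l\int_0^lm\,dx,\qquad S(x,z)=\int_0^x(m-\gamma_l)\,dx' .$$
An eigenfunction with ${\rm Re}\,z>0$ must be $e^{gx}u$. The boundary condition reads
$$\gamma_l(z)=g-ik,\qquad k=k_n=2\pi n/l,\qquad n-\tfrac{N-1}2\in\mathbb Z . \tag{8}$$
As in Ref. [12], we order the solutions by the Thouless formula [13], $\gamma_l'(z)=\int_0^\infty d{\cal N}(s)/(z+s)$, where ${\cal N}$ is the integrated density of states of $-\partial_x^2+U$. It gives ${\rm Re}\,\gamma_l'>0$, so $\gamma_l$ is one-to-one in the half-plane. It also shows that ${\rm Re}\,\gamma_l$ grows with both ${\rm Re}\,z$ and $|{\rm Im}\,z|$. The line ${\rm Re}\,\gamma_l=g$ is thus a single symmetric arc, along which $k$ is monotonic and ${\rm Re}\,z$ decreases with $|k|$. The states in Eq. (2) are those with $|n|\le(N-1)/2$, provided these exist. We now check that they do.

Fix any $\delta>0$. With probability tending to one,
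$$|\gamma_l(z)-\gamma(z)|\le l^{\delta-1/2},\qquad|S(x,z)-S(x',z)|\le l^\delta(1+|x-x'|)^{1/2} \tag{9}$$
for all $x,x'$ and all $|z-z_*|\le z_*/2$. To see this we use McDiarmid's inequality [14]: a real function of independent variables, which the $j$th variable can change by at most $c_j$, deviates from its mean by $t$ with probability at most $2\exp(-2t^2/\sum c_j^2)$. For integer $x,x'$ the increment of $S$ has mean zero by cyclic symmetry, and Eq. (6) gives $\sum c_j^2\le C|x-x'|$. For $\gamma_l$ the mean is $\gamma+O(1/l)$ and $\sum c_j^2\le C/l$. A union bound over $x,x'$ and a grid of spacing $l^{-2}$ in $z$ proves Eq. (9).

By Rouché's theorem, Eq. (8) now has an analytic solution $z(k)$ in the disc $|z-z_*|\le z_*/4$ for all complex $|k|\le2k_0$. Here $k_0\le1$ does not depend on $l$, and $z(0)=z_*+O(l^{\delta-1/2})$. Expanding the exponent of $\psi=e^{ikx-S(x,z(k))}$ in $k$, we obtain the exact representation
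$$\psi=e^{-\sigma(x)+iky(x)+k^2R(x,k)},\qquad\sigma=S(x,z(0)),\qquad y=\frac{\int_0^x\partial_zm\,dx'}{\gamma_l'}\bigg|_{z(0)} . \tag{10}$$
The real function $y$ is a new coordinate on the ring: $y(x+l)=y(x)+l$ and $c\le y'\le C$. The remainder $R$ is analytic in $k$.

The increments of $Y$ are bounded stationary functions of the $U_j$ with exponentially decaying dependence. For such sequences Berkes, Liu and Wu [15] construct a Brownian motion $W$ with $Y(n)=\sqrt D\,W(n)+o(n^\delta)$ almost surely. By Eq. (6), $S(x,z_*)=Y(x)-xY(l)/l+O(1)$ for $0\le x\le l$. By Eq. (9) and Cauchy's estimate, $\sigma-S(x,z_*)=O(l^{2\delta})$. Hence $\sigma=b+O(l^{2\delta})$ with $b=\sqrt D\,[W(x)-xW(l)/l]$.

Move the origin to the minimum of $b$, and subtract constants so that $b$, $S$, $y$ and $R$ vanish there. This does not alter Eq. (2). Put $\lambda=w^{1/100}$ and take $\delta$ so small that $l^{3\delta}\le\lambda$. With probability tending to one, for all $x,x'$ and $|k|\le k_0$,
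$$\begin{aligned}&|\sigma-b|\le\lambda,\qquad|b(x)-b(x')|\le\lambda(1+|x-x'|)^{1/2},\\&|S(x,z(k))|+|y(x)-x|+|R(x,k)|\le\lambda(1+|x|)^{1/2},\\&b(x)\ge\lambda N\quad\text{for }|x|\ge\lambda^3N^2/2 .\end{aligned} \tag{11}$$
The bound on the increments of $b$ is the usual Gaussian one. The second line follows from Eq. (9) by Cauchy's estimates.

For the third line, recall that a bridge seen from its minimum is a Brownian excursion, that is, the modulus of a three-dimensional bridge [16]. On each half of the ring the law of this bridge has density at most $2^{3/2}$ relative to that of ${\bf W}$. The probability that ${\bf W}$ visits the ball of radius $M$ after time $X$ is at most $\mathbb E\,M/|{\bf W}(X)|\le M/\sqrt X$. The third line thus fails with probability $O(\lambda^{-1/2})$.

We turn to many vortices. If $R$ vanished, the determinant would be a Vandermonde determinant in the variables $y(x_m)$, as in Ref. [2]. We shall not estimate the effect of $R$ on separate matrix elements. Instead we estimate its effect on an arbitrary linear combination of the $\psi_n$, which takes all cancellations into account. For a bounded real $f$ define
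$$Z[f]=\int|\det\psi_n(x_m)|\prod_me^{-f(x_m)}dx_m .$$
The next statement uses only the form (10) and involves no randomness.

**Lemma.** *Let $\varphi$ have Lipschitz constant $\Lambda$ on the ring, and let $K=C_0(N/l+\Lambda\ln l)\le k_0/2$, where $C_0\ge\pi$ is an absolute constant. Suppose that on an arc $J$*
$$|R(x,k)|\le A\quad(|k|\le k_0),\qquad|\sigma(x)+f(x)-\varphi(y(x))|\le E .$$
*Suppose that off $J$ one has $k_n^2|R(x,k_n)|\le1$, and that both $\sigma+f$ and $\varphi(y(x))$ exceed $\varphi(0)+4N\ln l$ there. Then, for $N\ge2$,*
$$\begin{aligned}\ln Z[f]&\le-F[\varphi]+CN(E+AK^2+\ln l),\\ \ln Z[f]&\ge-F[\varphi]-CN(E+\ln l)\qquad\text{if }AK^2\le1/20 .\end{aligned} \tag{12}$$

*Proof.* For complex $c_n$ let $P(y)=\sum c_ne^{ik_ny}$ and $\|P\|=\int_0^l|P|e^{-\varphi}dy$. We first prove a weighted Bernstein inequality,
$$\|P'\|\le K\|P\| . \tag{13}$$
Let $\varphi_t$ be the harmonic (Poisson) extension of $\varphi$ to height $t$, and let $r=(N/l+\Lambda\ln l)^{-1}$. For $|s|,t\le r$ we have $|\varphi_t(y+s)-\varphi(y)|\le C\Lambda r\ln l\le C$. The functions $|P(y\pm it)|e^{-\pi Nt/l-\varphi_t(y)}$ are bounded and subharmonic for $t>0$, so their integrals over $y$ do not exceed $\|P\|$. Hence $\|P(\cdot+\zeta)\|\le C\|P\|$ on the complex circle $|\zeta|=r$. Cauchy's formula gives Eq. (13) and fixes $C_0$.

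For $x\in J$ write $e^{k^2R}=1+\sum_{j\ge1}a_j(x)k^j$. Cauchy's estimate on $|k|=2K$ gives $|a_j|\le\eta(2K)^{-j}$, where $\eta=e^{4AK^2}-1$. Since
$$e^{\sigma}\sum c_n\psi_n=P(y)+\sum_{j\ge1}a_j(x)(-i\partial_y)^jP(y),$$
iteration of Eq. (13) yields
$$\int_J\Big|e^\sigma\sum c_n\psi_n-P\Big|\,e^{-\varphi}dy\le\eta\|P\| . \tag{14}$$

To treat the rest of the ring, choose $N$ points $y_i\in[0,1]$, at least $1/2N$ apart, with $\sum|P(y_i)|\le2N\int_0^1|P|\,dy$. The interpolation formula
$$P(y)=\sum_iP(y_i)\prod_{j\ne i}\frac{\sin[\pi(y-y_j)/l]}{\sin[\pi(y_i-y_j)/l]}$$
gives
$$\sum|c_n|\le N\max|P|\le2N^2(Nl)^{N-1}\int_0^1|P|\,dy\le l^{3N}e^{\varphi(0)}\|P\| .$$
Off $J$, the integrals of $|P|e^{-\varphi}dy$ and of $|\sum c_n\psi_n|e^{-f}dx$ are therefore at most $e\,l^{1-N}\|P\|\le\|P\|/4$. Combining this with Eq. (14) and $c\le y'\le C$, we get
$$c\,e^{-E}\big(\tfrac34-\eta\big)\|P\|\le\int\Big|\sum c_n\psi_n\Big|e^{-f}dx\le Ce^{E+4AK^2}\|P\| . \tag{15}$$
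If $AK^2\le1/20$, then $\eta<1/4$.

As a function of one coordinate $x_m$, the determinant is a combination $\sum c_n\psi_n(x_m)$ whose coefficients are cofactors. Equation (15) holds for all coefficients. We may thus replace the columns by plane waves one at a time, paying one factor from Eq. (15) for each. (For real matrices this is the monotonicity of the zonoid volume in Vitale's formula [17].) What remains is the logarithmic gas
$$Z_0=\int\prod_{i<j}\Big|2\sin\frac{\pi(y_i-y_j)}l\Big|\prod_me^{-\varphi(y_m)}dy_m .$$

The estimate $\ln Z_0=-F[\varphi]+O(N\ln l)$ follows by the standard argument [18]. For the upper bound use $\ln|2\sin(\theta/2)|\le\ln|1-e^{i\theta-4\pi/l}|+2\pi/l$. The logarithm of the integrand is then at most $-{\cal E}_\varphi[\tilde\rho]+CN\ln l$, where $\tilde\rho$ is $\sum\delta_{y_i}$ smoothed by the Poisson kernel at height one. For the lower bound apply Jensen's inequality to independent $y_i$, drawn from the normalized minimizer smoothed in the same way. Their density is bounded. Smoothing lowers the quadratic term of Eq. (3) and changes the linear term by $O(N\ln l)$. ∎

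*Proof of Theorem 1.* Assume Eq. (11) and put $t=N^{9/10}$, $A=\lambda^3w$. We claim that every test function satisfies
$$\ln Z[t\chi]\le-F[b+t\chi]+t^2,\qquad\ln Z[0]\ge-F[b]-t^2 . \tag{16}$$

Let first $N\le l^{2/3}$, so that $N\le w^{4/3}$. Put $\Lambda_1=\lambda^{-3}w^{-1/2}$ and
$$\hat b(x)=\min_{x'}\big[b(x')+\Lambda_1|x-x'|\big].$$
This function is $\Lambda_1$-Lipschitz, and Eq. (11) gives $0\le b-\hat b\le\lambda+\lambda^2/4\Lambda_1\le w^{0.55}$. Apply the Lemma with $f=t\chi$, $\varphi=\hat b+t\chi$ and $J=\{|x|\le\lambda^3w^2\}$. Since $t|\chi'|\le w^{-0.7}$, we may take $\Lambda=2\Lambda_1$. On $J$ both $|R|$ and $|y-x|$ are below $A$. Hence $E\le2w^{0.55}$ and
$$AK^2\le Cw^{1.03}\big(w^{-4/3}+w^{-1.06}\ln^2l\big)\to0 .$$
If $J$ is not the whole ring, then $w=N$. Off $J$ we then have $k_n^2|R|\le C\lambda l^{-1/2}\le1$ and $|y|\ge|x|/2$. By the third line of Eq. (11), $\sigma+f$ and $\varphi(y)$ exceed $\lambda N/2$ there, while $\varphi(0)\le t$. Both bounds (12) apply, with error $O(N^{1.55})$. This proves Eq. (16) in the first range.

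Now let $l^{2/3}<N\le n_0l$, with $n_0=k_0/4C_0$. Take $\varphi=f=t\chi$ and let $J$ be the whole ring. Then $\Lambda\le l^{-0.05}$, $K\le k_0/2$, $E\le2A$ and $|b|\le A$. Also $NA=Nl^{0.515}=o(t^2)$. The first bound (12) gives the first bound (16).

For the second bound we use the left eigenfunctions. Let $\check u$ be the solution decaying at $-\infty$, and $\check m=\check u'/\check u$. The Wronskian $u\check u(m+\check m)$ is constant, so we may take
$$\psi_n^L=\frac1{(m+\check m)\psi_n} . \tag{17}$$
Then $|\psi^L_n|\le e^A$ and ${\rm Re}\int\psi_n^L\psi_n\,dx\ge cl\ge1$. Biorthogonality gives
$$N!\le\Big|\int\det\psi^L_n(x_m)\,\det\psi_n(x_m)\,d^Nx\Big|\le N!\,e^{NA}Z[0].$$
Since $|F[b]|\le NA$, Eq. (16) follows.

The functional (3) is quadratic and $\rho$ is its minimizer. For any other measure $\rho'$ of mass $N$,
$${\cal E}_b[\rho']\ge F[b]+\sum_{j\ge1}\frac{|\rho_j'-\rho_j|^2}{2j} . \tag{18}$$
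Completing the square and using Eq. (4), we find $F[b+t\chi]\ge F[b]+t\int\chi\,d\rho-2t^2$. By Markov's inequality,
$${\cal P}\Big\{\sum\chi(x_i)<\int\chi\,d\rho-5t\Big\}\le e^{t\int\chi d\rho-5t^2}\,\frac{Z[t\chi]}{Z[0]}\le e^{-t^2}.$$
The same bound for $-\chi$ gives Eq. (5). The lower end is the upper end of the reflected sample, and by Eq. (17) its function $\sigma$ is $-\sigma+O(1)$. ∎

*Proof of Theorem 2.* By Eq. (5) it suffices to study $\rho$. Put $\nu=N/\sqrt{Dl}$. In the variable $x/l$ the measure $\rho/N$ is exactly $\mu_\nu$, which is continuous in $\nu$ by Eq. (18). This is (b). Comparison with the uniform measure gives $|\rho_j/N|^2\le4j\max|B|/\nu$, which is (c).

In case (a), $e=b/N$ as a function of $\xi$ is a standard excursion on a ring of length $L=\nu^{-2}\to\infty$. It has the law of
$$\big|{\bf W}(\xi)-\xi\,[{\bf W}(L/2)-{\bf W}(-L/2)]/L\big|,\qquad|\xi|\le L/2,$$
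and so converges locally uniformly to $|{\bf W}|$. Almost surely $|{\bf W}(\xi)|\ge|\xi|^{1/4}$ for large $|\xi|$ [19]. By the density bound $2^{3/2}$, the quantity $\sup(|\xi|^{1/4}-e)$ is bounded in probability. Passing to subsequences and Skorokhod's representation, we may assume that $e\to|{\bf W}|$ locally uniformly and $e\ge|\xi|^{1/4}-C$.

Up to a constant, the energy of $\mu=\rho/N$, divided by $N^2$, is
$$\frac12\iint\ln\frac{(1+|\xi|)(1+|\xi'|)}{|(L/\pi)\sin[\pi(\xi-\xi')/L]|}\,d\mu\,d\mu+\int\big[e-\ln(1+|\xi|)\big]d\mu . \tag{19}$$
The first integrand is nonnegative. The measure $\mu_0$ is unique and compactly supported [11]. Using it as a trial measure shows that the upper limit of the minima is at most the energy of $\mu_0$. Hence $\int|\xi|^{1/4}d\mu$ stays bounded and the minimizers are tight. By lower semicontinuity of Eq. (19), every limit point has energy at most that of $\mu_0$, and so equals $\mu_0$. ∎

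The exponent in (a) has a simple origin. Spreading the bunch over a length $X$ costs $N\sqrt{DX}$ in the Brownian well and gains $\frac12N^2\ln X$ in entropy. The two balance at $X\sim N^2/D$.

The Lemma also shows that the semicircle of Ref. [2] does not require a strong current. Let $V=v(x/l)$ with $v\in C^2$, $\min v=0$ and $h>\int_0^1\sqrt{2v}$. Equation (6) with constant $\tilde U$ gives $m=\sqrt{U+z}+O(1/l)$. Thus $\sigma=\int_0^x(\sqrt{U+z_*}-g)dx'+O(1)$, where $z_*>0$ makes the integral periodic. Suppose that the integral has a unique, nondegenerate absolute minimum, at $x=0$. There $\sqrt{U+z_*}=g$, so the curvature is exactly $s=V'(0)/hT$. Also $y=\kappa x+O(1+x^2/l)$ with a constant $\kappa>0$, and $|R|\le C|x|$.

For $l^\epsilon\le N\le l^{1/4}$ let $X=\sqrt{Nl}\,\ln l$, and let $f$ be $N^{9/10}$ times a smooth profile of width $\sqrt{Nl}$. Take
$$J=\{|x|\le X\},\qquad\varphi(y)=\min\big(sy^2/2\kappa^2,\;sX|y|/\kappa\big)+f(y/\kappa).$$
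Then $E=O(1)$ and $AK^2\le CX^3l^{-2}\ln^2l\to0$. Off $J$ both potentials exceed $cN\ln^2l$, and $k_n^2|R|\le CN^2/l$. The arguments based on Eqs. (18) and (19) now give the minimizer in a parabola, $\rho=(s/\pi)\sqrt{2N/s-x^2}$.

It remains to find the structure of the bunch in a random sample. A Brownian bridge minus its mean is the Gaussian function of Theorem 3 with $H=1/2$, so we treat all $H$ together.

*Proof of Theorem 3.* Almost surely $B$ is Hölder continuous with every exponent $a<H$. We need one more property of $B$. For $H<d<1$ and $M>0$, the set
$$G(d,M)=\{x:\ B(y)-B(x)\ge-M|y-x|^d\ \text{ for all }y\} \tag{20}$$
almost surely has Hausdorff dimension zero. The idea of counting such points through the probability of staying above a barrier comes from work on Burgers turbulence [20]. Moving the barrier by a Cameron–Martin shift is also a known device [21].

Let $\Omega_x(q,\tau)$ be the event that $B(y)-B(x)\ge q|y-x|^d-\tau$ for all $y$. If $\Omega_x(1,\tau)$ and $\Omega_{x'}(1,\tau)$ both occur, adding the two inequalities gives $|x-x'|^d\le\tau$. Integrating over $x$ and using stationarity, we get ${\rm Prob}\,\Omega_0(1,\tau)\le2\tau^{1/d}$.

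The Fourier coefficients of $|y|^d$ are $O(j^{-1-d})$. Its Cameron–Martin norm is thus finite, since $\sum j^{1+2H}j^{-2-2d}<\infty$. Adding $(M+1)|y|^d$, less its mean, to $B$ maps $\Omega_0(-M,\tau)$ into $\Omega_0(1,\tau)$. The density of the shifted Gaussian measure has all moments, so Hölder's inequality gives
$${\rm Prob}\,\Omega_0(-M,\tau)\le C\tau^{\theta/d}\qquad\text{for every }\theta<1 .$$

Take a dyadic grid of spacing $r$ and fix $a<H$. For all small $r$, Hölder continuity implies that $\Omega_x(-M,r^a)$ occurs at each grid point $x$ within $r$ of $G(d,M)$. The mean number of grid points where this event occurs is at most $Cr^{\theta a/d-1}$. Hence $\dim G(d,M)\le1-H/d$. These sets grow as $d$ decreases to $H$, so all of them have dimension zero. Countably many pairs $(d,M)$ suffice, and the rest of the proof is deterministic.

Fix $\nu>0$. Write $\mu=\mu_\nu$ and $p(x)=\int\ln|2\sin\pi(x-x')|\,d\mu(x')$, and let $\mu(x,t)$ be the mass within distance $t$ of $x$. The equilibrium conditions [11] state that, for a constant $p_0$,
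$$p\le B/\nu+p_0\ \text{ almost everywhere},\qquad p\ge B/\nu+p_0\ \text{ on the support of }\mu . \tag{21}$$
Take $x$ in the support and average the first inequality with the Poisson kernel at height $t$. This gives $p_t(x)-p(x)\le Ct^a$ for every $a<H$. On the other hand,
$$p_t(x)-p(x)=-\pi t+\frac12\int\ln\Big[1+\frac{\sinh^2\pi t}{\sin^2\pi(x-x')}\Big]d\mu(x')\ge-\pi t+\frac{\ln2}2\,\mu(x,t).$$
Therefore
$$\mu(x,t)\le Ct^a \tag{22}$$
on the support, and hence everywhere. Sets of dimension less than $H$ thus carry no mass. Moreover $p$ is continuous, so the first inequality (21) holds at every point.

For the upper bound fix $H<d<1$. By Vitali's covering lemma, the points where $\mu(x,t)/t^d$ is unbounded form a set of dimension at most $d$. Let $x$ be any other point of the support, so that $\mu(x,t)\le C_xt^d$, and let $s=|y-x|$. In
$$p(y)-p(x)=\int\ln\Big|\frac{\sin\pi(y-x')}{\sin\pi(x-x')}\Big|\,d\mu(x')$$
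the region $|x'-x|>2s$ contributes at least
$$-Cs\int_{|x'-x|>2s}\frac{d\mu(x')}{|x'-x|}\ge-Cs^d .$$
The remaining region has mass at most $Cs^d$, and the ratio of sines there is at least $|y-x'|/\pi s$. By Eq. (22) it contributes at least
$$-C\int_0^{\pi s}\min(s^d,t^a)\,\frac{dt}t\ge-Cs^d\ln\frac es .$$
Now Eq. (21) gives
$$B(y)-B(x)\ge\nu[p(y)-p(x)]\ge-M|y-x|^{d'}$$
for any $H<d'<d$ and some $M$. All such $x$ lie in a countable union of sets (20), which has dimension zero. The support therefore has dimension at most $d$ for every $d>H$. Its dimension is thus $H$, so it contains no interval. By Eq. (22) it has no isolated points. It is a Cantor set.

For $\mu_0$, note that both properties of the path used above are local, since an inequality (20) valid near $x$ extends to all $y$ with a larger $M$. They pass from the bridge to the excursion. They then pass to $|{\bf W}|$, whose law on a bounded interval is absolutely continuous with respect to that of a longer excursion. On the line, $\sin$ and $\sinh$ are replaced by their arguments and the term $-\pi t$ is absent. The Poisson average converges because $|{\bf W}|=O(|\xi|^{3/4})$ at infinity. The proof is otherwise unchanged. ∎

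In particular, the confluence of bunches described in Ref. [2] is never completed in a random sample. At every finite $\nu$ the limiting profile has infinitely many gaps, and they fill almost all of the edge.

Theorem 3 has a second application. The functional (3) also describes an elastic half-plane pressed without friction against a rigid periodic profile, with $\mu$ as the pressure. Persson's approximate theory [22] predicts a contact area $\propto\zeta^{H-1}$ at magnification $\zeta$, which for a line contact corresponds to dimension $H$. A scale-by-scale analysis of the Weierstrass profile also leads to fractal contact [23]. Theorem 3 proves this value for the Hausdorff dimension of contact with a Gaussian profile. I know of no earlier proof.

To conclude, the ends of depinned vortices among random columnar pins have the density of a logarithmic gas at any bounded disorder strength and any $h>h_c$. The disorder and the current enter the limit only through the constant $D$ of Eq. (7). The bunch has width $\sim N^2/D$, disappears for $N\gg\sqrt{Dl}$, and occupies a set of dimension $1/2$ in the scaling limit. In a finite sample Eq. (5) resolves this structure down to lengths $w^{1.9}$, compared with the width $\sim w^2$ of the bunch. The error exponents have not been optimized. Our results do not cover lines with finite repulsion, $N$ growing more slowly than any power of $l$, or the mixed phase $h<h_c$ in which some vortices remain pinned.

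---

[1] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996); Phys. Rev. B **56**, 8651 (1997).

[2] P. G. Silvestrov, *Vortices in a cylinder: Localization after depinning*, cond-mat/9804093.

[3] A. B. J. Kuijlaars and K. T.-R. McLaughlin, Commun. Pure Appl. Math. **53**, 736 (2000); G. Colombo and A. Figalli, arXiv:2412.15825.

[4] P. G. Silvestrov, cond-mat/9802219.

[5] N. Hatano and D. R. Nelson, cond-mat/9805195.

[6] B. Li, S. Zhang, and R. Zhang, arXiv:2606.12089.

[7] I. Affleck, W. Hofstetter, D. R. Nelson, and U. Schollwöck, cond-mat/0408478.

[8] A. Krajenbrink, P. Le Doussal, and N. O'Connell, arXiv:2009.11284.

[9] S. Longhi, arXiv:2611.19205.

[10] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[11] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields* (Springer, 1997), Theorem I.1.3.

[12] I. Ya. Goldsheid and B. A. Khoruzhenko, Phys. Rev. Lett. **80**, 2897 (1998).

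[13] R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982).

[14] C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148.

[15] I. Berkes, W. Liu, and W. B. Wu, Ann. Probab. **42**, 794 (2014), Corollary 2.1.

[16] W. Vervaat, Ann. Probab. **7**, 143 (1979); D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion* (Springer, 1999), Chap. XII.

[17] R. A. Vitale, Ann. Appl. Probab. **1**, 293 (1991).

[18] G. Ben Arous and A. Guionnet, Probab. Theory Relat. Fields **108**, 517 (1997).

[19] A. Dvoretzky and P. Erdős, in *Proceedings of the Second Berkeley Symposium* (1951), p. 353.

[20] Ya. G. Sinai, Commun. Math. Phys. **148**, 601 (1992); G. M. Molchan, *ibid.* **205**, 97 (1999).

[21] F. Aurzada and S. Dereich, Ann. Inst. H. Poincaré Probab. Stat. **49**, 236 (2013).

[22] B. N. J. Persson, Phys. Rev. Lett. **87**, 116101 (2001).

[23] M. Ciavarella, G. Demelio, J. R. Barber, and Y. H. Jang, Proc. R. Soc. London A **456**, 387 (2000).
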